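\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{bbm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Zp}{\mathcal{Z}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title[Passive sources beyond the active decoy state key rate]{Passive Poissonian light
sources beyond the key rate of active decoy state BB84}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that phase randomized laser pulses, linear optics and threshold detectors suffice to
exceed the key rate of the active decoy state BB84 protocol, which passive transmitters of this
kind have so far at best matched. The sender needs no modulator. On a noiseless channel with high
loss the gain approaches a factor of $1.96$ with two modes per signal, and a factor of $3.92$ per
mode with many modes. These asymptotic rates are proven against general attacks, and part of the
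gain survives moderate noise.
\end{abstract}

\maketitle

A quantum key distribution (QKD) system is judged above all by how much secret key it yields at a
given loss. For lasers and threshold detectors, the usual yardstick is the BB84 protocol with
actively chosen decoy states \cite{decoy,lmc}. With infinitely many decoy settings and no sifting
loss, its rate per pulse is \cite{lmc,gllp}
\begin{equation}\label{active}
R_{\rm act}=\max_\mu\left\{\rme^{-\mu}Y_0+\mu\rme^{-\mu}Y_1[1-h(e_1)]-fQ_\mu h(E_\mu)\right\}.
\end{equation}
Here $Y_n$ and $e_n$ are the $n$-photon yield and error rate, $Q_\mu$ and $E_\mu$ are the gain and
error rate at intensity $\mu$, and $f\geq1$ is the inefficiency of error correction. The function
$h$ is the binary entropy, and $\log$ has base 2 throughout. On a noiseless channel of
transmittance $\eta\ll1$, Eq.~(\ref{active}) gives $\eta/\rme\approx0.368\,\eta$ for a pulse that
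occupies two optical modes.

Curty, Moroder, Ma and L\"utkenhaus \cite{source} found that the intensity modulator can be
replaced by two phase randomized pulses, a beam splitter (BS) and a monitoring detector. Their rate
lies somewhat below $R_{\rm act}$, and a photon number resolving monitor essentially closes the gap
\cite{practical}. No monitor can take that approach further. Each monitor outcome selects a mixture
of Poissonian pulses. The first two terms of Eq.~(\ref{active}) are linear in the photon number
distribution and $Qh(E)$ is concave in $(Q,QE)$, so a mixture never beats its best component. Later
work made the encoding passive as well \cite{passiveBB84,wang,zapatero,experiments}. These fully
passive sources post-select states close to those of BB84, at a cost of up to about an order of
magnitude in key rate \cite{finite}. A recent design \cite{deterministic} recovers the ordinary
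decoy state signals, but uses phase modulators with feed-forward. In all these schemes
$R_{\rm act}$ is the ceiling.

In this Letter we pass that ceiling with a fully passive source. Our main result concerns signals
of $d\geq2$ modes on a pure loss channel. \emph{For every}
\begin{equation}\label{main}
\kappa<\frac{d-1}{2\ln2}
\end{equation}
\emph{there is a choice of laser intensities such that, for all sufficiently small $\eta$, the
asymptotic rate $\kappa\eta$ per signal is achievable against general attacks.} For $d=2$ the bound
is $0.721$, which is $1.96$ times the active value, and the receiver is that of the six-state
protocol \cite{six}. For large $d$ the rate per mode approaches $3.92$ times the active value, or
half the repeaterless capacity \cite{plob}. We also obtain a rate formula for arbitrary memoryless
channels, and evaluate it for the noise model of Ref.~\cite{source}.

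The idea is to use the randomness of the source instead of filtering it out. In BB84 the sender
(Alice) reveals her basis, so one stolen photon gives the eavesdropper (Eve) the bit. Here Alice
reveals nothing about her key signals, and the key is the outcome of the receiver (Bob). Alice knows
which state she sent. Eve holds the $n-1$ lost photons of an $n$-photon pulse, and knows the state
only up to shot noise. Alice's advantage in predicting Bob's outcome is of order $1/n$, while the
pulse is detected with probability about $n\eta$. All photon numbers therefore contribute about
equally, and the factor $\mu\rme^{-\mu}$ disappears.

Several ingredients are known. Reverse reconciliation comes from continuous variable QKD
\cite{grosshans}, which reaches $\eta/(2\ln2)$ per mode and has passive versions \cite{passiveCV},
but needs coherent detection with a local oscillator. Optical key distribution \cite{okd} draws key
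from shot noise with direct detection, but assumes that Eve only taps the line. Key from the lowest
few multiphoton components was obtained in Ref.~\cite{tamakilo}. What we add is that a passive
source and threshold detectors can certify and use all photon numbers, together with the resulting
rates.

The transmitter consists of $d$ copies of the interferometer of Ref.~\cite{source}. For $d=2$ this
is the optical layout of Refs.~\cite{wang,zapatero}. In copy $j$, two pulses with independent
uniform phases meet at a BS of transmittance $t$, and one output feeds mode $j$ of the signal. Let
$\mu_1$ and $\mu_2$ be their intensities, referred to the exit of Alice's station. The signal is a
coherent state $\ket{\alpha}$ with
\begin{equation}
\alpha_j=\sqrt{I_j}\,\rme^{\rmi\phi_j},\qquad I_j=\omega+\xi\cos\theta_j,
\end{equation}
where $\omega=\mu_1t+\mu_2(1-t)$, $\xi=2\sqrt{\mu_1\mu_2t(1-t)}$, and all $\phi_j,\theta_j$ are
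independent and uniform. Any values $0<\xi\leq\omega$ can be set. Each mode has the non-Poissonian
statistics $p_k=\Ex[P_{I_j}(k)]$ found in Ref.~\cite{source}, where $P_I(k)=\rme^{-I}I^k/k!$.

The lasers are bright, and Alice keeps most of the light. She divides it among $d^2$ arms, which
select the modes $\ket{j}$, $(\ket{j}+\ket{j'})/\sqrt2$ and $(\ket{j}+\rmi\ket{j'})/\sqrt2$ for
$j<j'$. Each arm has $J_A$ threshold detectors, and the laser power is scaled with $J_A$ so that the
share of each detector stays fixed. The list of clicks is her record $x$. The $d^2$ intensities
determine the matrix $z=\alpha\alpha^\dagger$, that is, $\alpha$ up to a global phase. By the law of
large numbers, $x$ reveals $z$ as $J_A\to\infty$. In practice, photodiodes would do this job.

Given $z$, the signal is the global phase average $\rho(z)$ of $\ket{\alpha}\bra{\alpha}$, whatever
the value of $x$. Let $\rho_x$ be the emitted state for the record $x$, normalized to the
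probability of $x$. Then $\rho=\sum_x\rho_x=\sum_\bk p_\bk\ket{\bk}\bra{\bk}$ in the Fock basis,
with $p_\bk=\prod_jp_{k_j}>0$. Equivalently, Alice prepares
$\sum_\bk\sqrt{p_\bk}\,\ket{\bk}_A\ket{\bk}$ and measures $A$ with operators $M_x$ defined by
$\widetilde{M}_x=\rho_x$, where
\begin{equation}
\widetilde{G}\equiv\sqrt{\rho}\,G^T\sqrt{\rho}.
\end{equation}
All these operators commute with the total photon number $n$ of the signal.

Bob's receiver is a linear multiport that sorts the light in a basis of his choice. Each of its $d$
outputs is split evenly over $J_B$ threshold detectors. We allow any $J_B\geq1$ if $d=2$, and any
$J_B\geq2$ otherwise. As usual, his detectors are taken to be identical, their loss and background
are attributed to the channel, and Eve has no access to either laboratory.

In each of $N$ rounds, Bob chooses a \emph{key round} with probability $1-\tau$. He then uses a fixed
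key basis, keeps the round if exactly one detector clicks, and records the corresponding output $K$.
Otherwise he chooses a \emph{test round}. For this we fix a basis $O_1,\dots,O_{d^2}$ of the
Hermitian $d\times d$ matrices with $\|O_s\|=1$. Bob picks $s$ uniformly and sorts the light in an
eigenbasis of $O_s$. He records the eigenvalue $b$ if exactly one detector clicks, and $b=0$
otherwise. He sets $u=1$ if several detectors click, and $u=0$ otherwise. For $d=2$ the $O_s$ are the
Pauli matrices and the identity, the latter being measured in a uniformly random Pauli basis.

After the last round, Bob announces his choices, his test results and the kept rounds. Alice
announces $x$ for the test rounds only. If the test specified below is passed, Bob sends $N_{\rm EC}$
bits from which Alice reconstructs his string. They verify it with a $v$-bit two-universal hash, and
apply two-universal hashing to obtain the key.

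To state the key rate, suppose that in the absence of an attack each round produces a state
$\rho_{AB}$. Let $\rho^{(n)}$ be its unnormalized block with $n$ photons in $A$ and exactly one
photon in $B$. Let $\Zp$ dephase that photon in the key basis, and write $S(X)=-\Tr X\log X$. We will
prove that every rate below
\begin{equation}\label{rate}
R=\sum_{n=0}^\infty\left[S(\Zp(\rho^{(n)}))-S(\rho^{(n)})\right]-Q\,H(K|z)
\end{equation}
is achievable against general attacks with finite $J_A$ and $J_B$. Here $Q=\sum_n\Tr\rho^{(n)}$ is
the probability that one photon arrives, and $H(K|z)$ is the conditional entropy of $K$ in that
event. This is the Devetak--Winter rate \cite{dw,coles} of the true state on these events, so
nothing is lost in parameter estimation.

Our proof estimates the two halves of the tangent bound used in numerical key rate calculations
\cite{winick}. It then uses two typical projectors, as in proofs of the quantum Stein lemma
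\cite{stein}. Related finite size methods appear in Refs.~\cite{related}. We give the argument in
full because both parties have infinite dimensional systems.

Fix a cutoff $M$ and a positive definite operator $\sigma=\bigoplus_n\sigma_n$ on
$A\otimes\mathbb{C}^d$, with $\sigma_n=\id$ for $n>M$. Security will hold for any such choice. Define
\begin{equation}
L=-\log\sigma,\qquad L'=\log\Zp(\sigma),
\end{equation}
and set both to zero when Bob's photon number $m$ differs from one. Expand $L=\sum_sL_s\otimes O_s$
and put $C=\sum_s\|L_s\|$.

The first step is a decoy state argument. For every $\delta>0$ and all large enough $J_A$, there are
real weights $w_s(x)$ such that
\begin{equation}\label{weights}
\sum_s\Big\|\sum_xw_s(x)\rho_x-\widetilde{L}_s\Big\|_1<\delta.
\end{equation}
To see this, consider the Hermitian trace class operators that commute with $n$. Among them, the
operators $\Ex[w(z)\rho(z)]$ with bounded real $w$ are dense. Otherwise, by the Hahn--Banach theorem,
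some bounded Hermitian $Y\neq0$ commuting with $n$ would satisfy $\bra{\alpha}Y\ket{\alpha}=0$ almost
surely. Since $\xi>0$, the amplitude $\alpha$ has a positive density on an open subset of
$\mathbb{C}^d$. The real analytic function $\rme^{|\alpha|^2}\bra{\alpha}Y\ket{\alpha}$ would then
vanish everywhere. Its Taylor coefficients are nonzero multiples of the matrix elements of $Y$, which
is a contradiction. (The same fact underlies coherent state process tomography \cite{lobino}.)
Finally, $\Ex[w(z)|x]\to w(z)$ in mean as $J_A\to\infty$, by martingale convergence. Replacing $w(z)$
by $\Ex[w(z)|x]$ changes the operator by at most this mean distance in trace norm, which proves
Eq.~(\ref{weights}).

We can now specify the test. Each test round receives the score
\begin{equation}
\ell=d^2\,b\,w_s(x)+3Cu/J_B.
\end{equation}
Define $C'$ and $\ell'$ from $L'$ in the same way, with the same $\delta$. Let $c$ be an upper bound
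on $\|L\|$, $\|L'\|$, $|\ell|/\tau$ and $|\ell'|/\tau$. For $0<\epsilon<1$ put
\begin{equation}\label{adef}
a=\frac{1-\tau}{\tau}\sum_{\rm test}\ell+N\delta+\Gamma,\qquad\Gamma=2c\sqrt{N\ln(1/\epsilon)},
\end{equation}
and define $a'$ likewise with $\ell'$. The test is passed if $-(a+a')\geq\Lambda$, where $\Lambda$ is
fixed in advance. We claim that, for every $N$ and every attack, a key of length
\begin{equation}\label{length}
N_{\rm key}\leq\Lambda-N_{\rm EC}-v-2\log(1/\epsilon)
\end{equation}
is $2^{-v}$-correct and $5\epsilon$-secret. Correctness follows from the verification hash. Secrecy
takes two further steps.

The second step shows that $a$ bounds the sum of $L$ over the key rounds. Let $F_s$ be the operator
on $B$ that gives the mean of $b$ for the setting $s$. Let $F_\times$ give the mean of $u$, averaged
over $s$, and let $\Pi$ project onto $m\geq2$. The operator $F_s$ commutes with $m$, vanishes on the
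vacuum and equals $O_s$ for $m=1$. Moreover,
\begin{equation}\label{clicks}
\|F_s\Pi\|\leq1/J_B,\qquad F_\times\geq\Pi/3.
\end{equation}
Indeed, $m\geq2$ photons all reach the same detector with probability at most $1/J_B$. This gives the
first bound, and also the second when $J_B\geq2$. For $d=2$ and $J_B=1$, view the photons as qubits in
a symmetric state. A double click occurs whenever the first two give different results. On the
symmetric subspace the three Pauli products $O_s\otimes O_s$ sum to $\id$, so this has average
probability $(1-1/3)/2=1/3$. (Double clicks are used similarly in Ref.~\cite{squash}.)

Next let $G_s=\sum_xw_s(x)M_x-L_s$. On each block of fixed $n$, the map $G\mapsto\widetilde{G}$ is
invertible and preserves order in both directions. Define $\Delta_s$ by
$\widetilde{\Delta}_s=|\widetilde{G}_s|$ on the blocks $n\leq M'$, and by $\Delta_s=\|G_s\|\id$ on the
others. Then $\pm G_s\leq\Delta_s$. By Eq.~(\ref{weights}), for large $M'$ the bounded operator
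$\Delta=\sum_s\Delta_s$ satisfies $\Tr\rho\Delta\leq\delta$. Writing $F_s$ as the difference of the
positive operators $(\id\pm F_s)/2$ gives $\pm G_s\otimes F_s\leq\Delta_s\otimes\id$. The operator
$\hat\ell$ that gives the mean score obeys
\[
\hat\ell-L=\sum_sG_s\otimes F_s+\sum_sL_s\otimes F_s\Pi+\frac{3C}{J_B}F_\times .
\]
By Eq.~(\ref{clicks}), the middle sum lies between $\pm(3C/J_B)F_\times$. Hence
\begin{equation}\label{sandwich}
-\Delta\leq\hat\ell-L\leq\Delta+\frac{6C}{J_B}F_\times .
\end{equation}

Now imagine that the observable $L$ is measured in every key round. Let $X_i$ be its value if round
$i$ is a key round, and $X_i=-(1-\tau)\ell/\tau$ if it is a test round. Then $|X_i|\leq c$, and the
mean of $X_i$ is given by the operator $(1-\tau)(L-\hat\ell)\leq\Delta$. For $\lambda>0$, convexity
gives $\rme^{\lambda X_i}\leq\cosh\lambda c+(X_i/c)\sinh\lambda c$. The positive operator that gives
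the mean of $\rme^{\lambda X_i}$ is therefore at most $(\id+\lambda\Delta)\cosh\lambda c$. This bound
acts on $A$ alone, and Alice's marginal state is $\rho^{\otimes N}$ whatever Eve does. Taking the
tensor product over all rounds, we obtain
\[
\Ex\,\rme^{\lambda\sum_iX_i}\leq[(1+\lambda\delta)\cosh\lambda c]^N
\leq\rme^{N\lambda\delta+N\lambda^2c^2/2}.
\]
Markov's inequality with $\lambda=\Gamma/(Nc^2)$ now yields
\begin{equation}\label{tail}
\Pr\Big[\sum_{\rm key}L>a\Big]=\Pr\Big[\sum_iX_i>N\delta+\Gamma\Big]\leq\epsilon^2 .
\end{equation}
The same bound holds for $L'$ and $a'$.

The third step bounds Eve's probability of guessing Bob's string. We give her a transcript $T$ that
contains the round types, all test data, the value of $m$ in each key round, and Bob's outcome
whenever $m\neq1$. The measurements in the key rounds that enter $T$ commute with $L$ and $L'$, so
Eq.~(\ref{tail}) is unaffected. Let $\psi_T$ be the unnormalized state given $T$, purified by Eve.
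What remains of Bob's raw key is the string $y$ of outcomes in the $N_1$ key rounds with $m=1$. Denote
its projectors by $\Pi_y$.

On these rounds, let $P$ project onto $\sum L\leq a$ and let $P'$ project onto $\sum L'\leq a'$. By
construction $P'$ commutes with every $\Pi_y$, and
\begin{equation}\label{proj}
P\leq2^a\sigma^{\otimes N_1},\qquad P'\,\Zp(\sigma)^{\otimes N_1}P'\leq2^{a'}\id .
\end{equation}
Put $\varphi_T=P'P\psi_T$. Since $\|\psi_T-\varphi_T\|\leq\|(\id-P)\psi_T\|+\|(\id-P')\psi_T\|$,
Eq.~(\ref{tail}) gives $\sum_T\|\psi_T-\varphi_T\|^2\leq4\epsilon^2$. By the Cauchy--Schwarz
inequality, replacing every $\psi_T$ by $\varphi_T$ changes the overall state by at most $2\epsilon$
in trace distance.

Consider the projector $W_y=P'\Pi_y$. Using Eq.~(\ref{proj}) and
$\Pi_y\sigma^{\otimes N_1}\Pi_y=\Pi_y\Zp(\sigma)^{\otimes N_1}\Pi_y$, we find
\[
\|PW_yP\|=\|W_yPW_y\|\leq2^a\|W_y\Zp(\sigma)^{\otimes N_1}W_y\|\leq2^{a+a'}.
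\]
Any measurement $\{E_y\}$ by Eve thus guesses $y$ with weight
\begin{equation}
\sum_y\bra{\varphi_T}\Pi_y\otimes E_y\ket{\varphi_T}
=\sum_y\bra{\psi_T}PW_yP\otimes E_y\ket{\psi_T}\leq2^{a+a'}\|\psi_T\|^2 .
\end{equation}
Summed over the transcripts that pass the test, this is at most $2^{-\Lambda}$. Error correction, the
verification hash and Alice's one-bit reply multiply it by at most $2^{N_{\rm EC}+v+1}$. The leftover
hash lemma \cite{hash} states that a string with guessing probability $p_{\rm g}$, hashed to
$N_{\rm key}$ bits, is within trace distance $\frac12(2^{N_{\rm key}}p_{\rm g})^{1/2}$ of a uniform
string independent of Eve. By Eq.~(\ref{length}) this distance is below $\epsilon$. Returning from
$\varphi_T$ to $\psi_T$, in both the real and the ideal state, adds $4\epsilon$. This proves the claim.

To obtain Eq.~(\ref{rate}), let $N\to\infty$ with $\epsilon=2^{-v}\approx1/N$. In the absence of an
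attack, $-(a+a')/N$ converges to $-(1-\tau)\Tr[\rho_{AB}(\hat\ell+\hat\ell')]-2\delta$, and we set
$\Lambda/N$ just below this value. By the Slepian--Wolf theorem \cite{sw}, $H(K|x)$ bits per kept
round suffice for error correction, and $H(K|x)\to H(K|z)$ as $J_A\to\infty$ by martingale
convergence. Taking $\delta$ and $\tau$ small and using the upper bound in Eq.~(\ref{sandwich}), we
can approach the rate
\begin{equation}\label{ratesigma}
\sum_{n\leq M}\Tr\rho^{(n)}[\log\sigma_n-\log\Zp(\sigma_n)]-\frac{6(C+C')Q_\times}{J_B}
-Q_{\rm kept}H(K|z,{\rm kept}),
\end{equation}
where $Q_\times=\Tr\rho_{AB}F_\times$ and $Q_{\rm kept}$ is the probability of keeping a key round. As
$J_B\to\infty$ the second term vanishes, and only rounds with $m=1$ are kept. Choosing
$\sigma_n=\rho^{(n)}+\zeta\id$ for $n\leq M$, and then letting $\zeta\to0$ and $M\to\infty$, gives
Eq.~(\ref{rate}).

At high loss a large $J_B$ is unnecessary. For the background-free channels considered below,
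$\rho^{(n)}/\eta$ has a limit as $\eta\to0$, and events with $m\geq2$ have probability $O(\eta^2)$. If
we build $\sigma$ from these limits, $C$ and $C'$ do not depend on $\eta$. Equation~(\ref{ratesigma})
then shows that $\kappa_0\equiv\lim_{\eta\to0}R/\eta$ is approached with any allowed $J_B$, including
$J_B=1$ for $d=2$.

We now evaluate the rate, starting with the pure loss channel. Take the $d$ source modes as the key
basis. If the lost photons are in the Fock state $\bk$ and one photon arrives, Alice and Bob hold the
vector
\begin{equation}\label{vk}
\ket{v_\bk}=\sum_j\sqrt{(k_j+1)\,p_{\bk+\mathbf{1}_j}}\;\ket{\bk+\mathbf{1}_j}_A\ket{j}_B ,
\end{equation}
where $\mathbf{1}_j$ adds one photon to mode $j$. Thus
$\rho^{(n)}=\eta(1-\eta)^{n-1}\sum_{|\bk|=n-1}\ket{v_\bk}\bra{v_\bk}$. These vectors are mutually
orthogonal, and $\Zp(\rho^{(n)})$ is diagonal. Define
\[
\hat I(k)=\frac{(k+1)p_{k+1}}{p_k},\qquad\hat\gamma_j=\frac{\hat I(k_j)}{\sum_i\hat I(k_i)},\qquad
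\gamma_j=\frac{I_j}{I},\qquad I=\sum_iI_i .
\]
The distributions $\gamma$ and $\hat\gamma$ are Alice's and Eve's predictions of $K$. We have
$(k_j+1)p_{\bk+\mathbf{1}_j}=\Ex[I_j\prod_iP_{I_i}(k_i)]$. After division by $\eta$, the two terms of
Eq.~(\ref{rate}) therefore tend to $-\Ex\sum_jI_j\log\hat\gamma_j$ and $-\Ex\sum_jI_j\log\gamma_j$,
where the $k_j$ are independent Poisson variables with means $I_j$. Hence
\begin{equation}\label{kl}
\kappa_0=\Ex\left[I\,D(\gamma\|\hat\gamma)\right],
\end{equation}
with $D$ the relative entropy. This key is due entirely to the non-Poissonian statistics: for
Poissonian $p_k$, both predictions would be uniform.

Now set $\xi=\omega$ and let $\omega\to\infty$. The ratio $q_j=I_j/\omega$ has the density
$g(q)=1/[\pi\sqrt{q(2-q)}]$ on $(0,2)$, which we extend by zero. Then
\[
\hat I(k)-(k+1)=\frac{\Ex\left[(U-k-1)\{g(U/\omega)-g((k+1)/\omega)\}\right]}{\Ex[g(U/\omega)]},
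\]
where $U$ has the gamma density $U^k\rme^{-U}/k!$, with mean and variance $k+1$. Suppose that
$k/\omega\to q\in(0,2)$, and take a small closed interval around $q$. Inside it, $g$ is Lipschitz.
Outside it, the density and the tails of $U/\omega$ are exponentially small in $\omega$, while $g$ is
integrable with bounded support. The denominator therefore tends to $g(q)>0$, and the numerator is
$O((k+1)/\omega)+o(1)$. It follows that $\hat I(k)=k+O(1)$.

For fixed $q_1,\dots,q_d$, the central limit theorem now shows that the variables
$[\hat I(k_j)-I_j]/\sqrt{I_j}$ converge in distribution to independent standard normal variables
$\chi_j$. Expanding the relative entropy to second order gives, in distribution,
\[
I\,D(\gamma\|\hat\gamma)\to\frac{1}{2\ln2}\Big[\sum_j\chi_j^2-\Big(\sum_j\sqrt{\gamma_j}\,\chi_j\Big)^2\Big].
\]
The bracket has mean $d-1$. Since $D\geq0$, we may apply Fatou's lemma, first to the average over
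$\bk$ and then to the average over the $q_j$. This gives
$\liminf_{\omega\to\infty}\kappa_0\geq(d-1)/(2\ln2)$, and proves the main result,
Eq.~(\ref{main}).

To include noise we take $d=2$. After the loss, the whole pulse undergoes a Pauli $X$, $Y$ or $Z$
rotation with probability $e_z/2$, $e_z/2$ or $e_d-e_z/2$, respectively, where $Z$ is diagonal in the
source modes. With probability $Y_0$, the pulse is replaced by one photon in the maximally mixed
state. For BB84 in the $X$ and $Y$ bases this gives $Y_n=1-(1-Y_0)(1-\eta)^n$ and
$Y_ne_n=Y_0/2+(Y_n-Y_0)e_d$, exactly as in Ref.~\cite{source}. That model leaves $e_z$ free. The
choice $e_z=e_d$ describes isotropic noise, and $e_z=0$ describes time bins with imperfect
interference visibility.

Bright pulses are sensitive to noise, so we now use a moderate total intensity $\mu=2\omega$ and take
$X$ as the key basis. We also let $\xi\to0$, the regime of one very weak laser favoured in
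Ref.~\cite{source}. Equation~(\ref{rate}) holds for every $\xi>0$, and the terms of its sum are
nonnegative and continuous in $\xi$. Its value at $\xi=0$ is therefore achievable too.

Assume first that $Y_0=0$. Put $V=1-2e_d$ and $\beta_k=2^{-n}{n-1\choose k}$, with $\beta_k=0$ outside
$0\leq k\leq n-1$, and label Alice's states by the photon number in mode 1. By Eq.~(\ref{vk}), the
normalized state $\bar\rho_n\propto\rho^{(n)}$ consists of the blocks
\begin{equation}\label{blocks}
\left(\begin{array}{cc}(1-e_z)\beta_k+e_z\beta_{k+1}&V\beta_k\\
V\beta_k&(1-e_z)\beta_k+e_z\beta_{k-1}\end{array}\right),\qquad0\leq k\leq n-1,
\end{equation}
on the vectors $\ket{k+1}_A\ket{1}_B$ and $\ket{k}_A\ket{2}_B$, together with two eigenvalues
$2^{-n}e_z$. Bob's outcome is unbiased. Up to a change of signs, either value leaves Alice with the
tridiagonal matrix $\Theta_n$ of size $n+1$ whose entries are
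\begin{equation}\label{theta}
(\Theta_n)_{k,k}=2^{-n}{n\choose k},\qquad(\Theta_n)_{k,k+1}=(\Theta_n)_{k+1,k}=V\beta_k .
\end{equation}
Alice's uncertainty $H_0=H(K|z)$ is the average of $h((1+V\cos\phi)/2)$ over the relative phase
$\phi$,
\begin{equation}
H_0=1-\frac{1-\sqrt{1-V^2}}{\ln2}-\log\frac{1+\sqrt{1-V^2}}{2}.
\end{equation}
With $\nu=(1-\eta)\mu$, Eq.~(\ref{rate}) becomes
\begin{equation}\label{noisy}
R_0=\eta\mu\,\rme^{-\eta\mu}\sum_{n\geq1}P_\nu(n-1)\,r_n,\qquad r_n=1+S(\Theta_n)-S(\bar\rho_n)-H_0 .
\end{equation}

The tail of this sum is controlled by the bound $r_n\geq-h(e_d)$. To prove it, note that
$r_n+H_0=H(K|E)$, where $E$ purifies $\bar\rho_n$ \cite{coles}. Giving $\phi$ to Eve can only lower
this entropy. Given $\phi$, the state of $BE$ is pure and Bob's Bloch vector has length $V$. Eve's
Holevo information on $K$ is then at most $h(e_d)$, so $H(K|E)\geq H_0-h(e_d)$.

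For $n\leq5$, the symmetry $k\mapsto n-k$ splits $\Theta_n$ into blocks of size at most three. For
example, $\Theta_2$ has the eigenvalues $1/4$ and $(3\pm\sqrt{1+8V^2})/8$. Table~\ref{table} lists the
values obtained directly from these formulas, with the tail bound used for $n\geq6$.

\begin{table}
\caption{Lower bounds on $r_n$ and on $\kappa_0=\mu\sum_nP_\mu(n-1)r_n$, rounded down. The last column
is the active value $\kappa_{\rm act}=\max_\mu\mu\{\rme^{-\mu}[1-h(e_d)]-h(e_d)\}$, rounded up. Both
protocols use error correction at the Shannon limit.\label{table}}
\begin{center}
\small
\begin{tabular}{llrrrrrccc}
\br
$e_d$&$e_z$&$r_1$&$r_2$&$r_3$&$r_4$&$r_5$&$\mu$&$\kappa_0$&$\kappa_{\rm act}$\\
\mr
0&0&0.442&0.253&0.166&0.120&0.092&2.5&0.421&0.368\\
0.005&0.005&0.399&0.210&0.123&0.077&0.050&1.9&0.318&0.309\\
0.01&0.01&0.362&0.174&0.088&0.042&0.015&1.7&0.252&0.266\\
0.033&0.033&0.214&0.034&$-0.047$&$-0.091$&$-0.116$&0.8&0.077&0.136\\
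0.033&0&0.367&0.112&0.000&$-0.059$&$-0.093$&1.1&0.171&0.136\\
\br
\end{tabular}
\end{center}
\end{table}

The first row shows that pulses of only $2.5$ photons already beat the active benchmark. With
isotropic noise, the passive source is still ahead at an error rate of $0.5\%$. It falls behind at
$1\%$, where it keeps more than $94\%$ of the active rate, and it keeps more than half at $3.3\%$. If
the $3.3\%$ is due to imperfect visibility, it is ahead by more than $25\%$. Part of this last gain
comes from the third test basis, which would also help an active six-state protocol.

The background is easily added. It makes up a fraction $Y_0/Q$ of the one-photon arrivals, where
$Q=(1-Y_0)\eta\mu\rme^{-\eta\mu}+Y_0$. The entropy of a mixture of two states exceeds their average
entropy by at least zero and at most the binary entropy of the weights. Applying this to each term of
Eq.~(\ref{rate}), and charging one bit of error correction per background event, gives
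\begin{equation}
R\geq(1-Y_0)R_0-Y_0-2Q\,h(Y_0/Q).
\end{equation}
As an example, take the parameters of the phase encoding experiment \cite{gys} adopted in
Ref.~\cite{source}: $Y_0=1.7\times10^{-6}$, $e_d=0.033$, a fibre loss of $0.21$~dB/km and a receiver
efficiency of $0.045$. At $50$~km we have $\eta=4.01\times10^{-3}$. With $e_z=0$, $\nu=1.1$ and large
$J_B$, the last row of the table gives $R\geq6.4\times10^{-4}$. Equation~(\ref{active}), and hence the
rate of Ref.~\cite{source}, stays below $5.5\times10^{-4}$ even for $f=1$.

These gains have a price. Alice needs a much finer monitor than a single detector. The weights
$w_s(x)$ may be large, especially for small $\xi$, so although Eq.~(\ref{length}) holds for all $N$ we
claim no advantage at practical block sizes. Nor do we claim a longer maximal distance. Error
correction must also be efficient, as in continuous variable QKD, because $H_0$ is large. In the last
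row of the table, a code that attains $95\%$ of the mutual information $1-H_0$ still gives
$\kappa_0\geq0.15$, whereas a flat overhead $f=1.22$ on $H_0$ would remove the advantage. Finally, an
active transmitter could imitate our source. What is surpassed is the decoy state BB84 benchmark, not
every conceivable active protocol.

In summary, the interference of phase randomized pulses can supply the encoding as well as the decoy
states, with no post-selection by the sender. Her local record certifies the channel for every photon
number, and reverse reconciliation turns multiphoton pulses into key. On a noiseless channel with high
loss, the rate approaches at least $(d-1)\eta/(2\ln2)$ per signal of $d$ modes, compared with
$\eta/\rme$ per two modes for active decoy state BB84. A natural next step is to find weights that
preserve this gain at realistic block sizes.

\end{document}
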